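\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\pv}{p.v.}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{coroll}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Single layer potentials and Lipschitz graphs]{Gradient of the single layer potential and Lipschitz graph approximation of Radon measures}
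\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the gradient of the single layer potential of a uniformly elliptic operator in divergence form with $\alpha$-H\"older coefficients, and let $\mu$ be a Radon measure on $\R^{n+1}$ with growth of degree $n$ in a ball $B$. We show that if $\mu$ is flat in $B$, its tail $P_{\mu,\alpha}(B)$ is bounded and $T\mu$ has small $L^1(\mu)$ mean oscillation on $B$, then all but an arbitrarily small part of $\mu|_B$ lies on one Lipschitz graph with small constant. We do not assume that $T_\mu$ is bounded on $L^2$ or that $B$ is small. Examples show that the exponent $\alpha$ is optimal and that neither flatness nor growth can be dropped. This strengthens criteria of Girela-Sarri\'on and Tolsa and of Puliatti. The proof applies to the $n$-Riesz transform in every codimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
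\tableofcontents

\section{Introduction}

In \cite{Pu}, Puliatti extended to elliptic operators with H\"older coefficients a rectifiability criterion that Girela-Sarri\'on and Tolsa \cite{GT} had proved for the Riesz transform of codimension one. These criteria are the main geometric tool in the two-phase problem for harmonic and elliptic measure. The aim of this article is to find out which of their hypotheses are needed, how much of the measure they control, and whether the codimension matters.

Let $n\geq2$ and let $A$ be a real $(n+1)\times(n+1)$ matrix field on $\R^{n+1}$ such that
\begin{equation}\label{eq:A}
\langle A(x)\xi,\xi\rangle\geq\Lambda^{-1}|\xi|^2,\qquad \|A(x)\|\leq\Lambda,\qquad \|A(x)-A(y)\|\leq C_h|x-y|^\alpha,
\end{equation}
where $0<\alpha<1$. Let $\mathcal E$ be the fundamental solution of $L_A=-\operatorname{div}(A\nabla\,\cdot)$ and $K(x,y)=\nabla_x\mathcal E(x,y)$. The gradient $T\mu$ of the single layer potential of $\mu$ is understood through the truncations
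\[
T_t\mu(x)=\int_{|x-y|>t}K(x,y)\,d\mu(y).
\]
A measure $\mu$ on $\R^d$ has \emph{growth $C_0$} if $\mu(B(x,r))\leq C_0r^n$ for all $x$ and $r$. For a ball $B$ of radius $r(B)$ and $\gamma>0$ we write
\[
P_{\mu,\gamma}(B)=\sum_{j\geq0}2^{-j\gamma}\frac{\mu(2^jB)}{(2^jr(B))^n},\qquad
\beta_{\mu,1}(B)=\inf_L\frac1{r(B)^n}\int_B\frac{\dist(x,L)}{r(B)}\,d\mu(x),
\]
where $L$ ranges over the $n$-planes. An \emph{$\eta$-Lipschitz graph} is an isometric copy of the graph of an $\eta$-Lipschitz map $\R^n\to\R^{d-n}$. Such a set is uniformly $n$-rectifiable.

The main theorem of \cite{Pu} has six hypotheses. The ball $B$ is small; $\mu(B)\approx r(B)^n$; $\mu$ has growth in $B$ and $P_{\mu,\tilde\alpha}(B)\leq C_0$, with $\tilde\alpha=\alpha/2^{n+1}$; the operator $T_{\mu|_B}$ is bounded on $L^2(\mu|_B)$; $\beta_{\mu,1}(B)$ is small; and $T\mu$ has small $L^2(\mu)$ mean oscillation on $B$. Its conclusion is that some uniformly rectifiable set carries a small fixed fraction of $\mu|_B$.

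Molero, Mourgoglou, Puliatti and Tolsa \cite{MMPT}, and then Merlo, Mourgoglou and Puliatti \cite{MMP}, extended this to coefficients of Dini mean oscillation type. For the Riesz transform, Tolsa \cite{To2} replaced flatness by the existence of one much smaller ball of comparable density. All of these theorems assume $L^2$-boundedness, measure the oscillation in $L^2$, capture a small fraction of the measure and concern codimension one. The elliptic ones also need $B$ to be small.

Without $L^2$-boundedness we cannot rely on principal values, so we measure the oscillation in a weak form:
\begin{equation}\label{eq:osc}
\osc_B(T\mu)=\inf_{c}\ \sup_\vp\ \Big|\lim_{t\to0}\int\vp\cdot(T_t\mu-c)\,d\mu\Big|.
\end{equation}
Here $c$ is a constant vector and $\vp$ is a Lipschitz vector field with compact support in $B$ and $|\vp|\leq1$. The limit exists when $\mu$ has growth in $B$ (see Section~\ref{sec:prel}). For every $c$, the quantity \eqref{eq:osc} is at most $\liminf_{t\to0}\int_B|T_t\mu-c|\,d\mu$. If $T_{\mu|_B}$ is bounded on $L^2(\mu|_B)$, principal values exist by \cite[Theorem 1.1]{Pu}, and \eqref{eq:osc} is at most $\int_B|T\mu-c|\,d\mu$. Our main result is the following.

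\begin{theor}\label{thm:main}
Let $n\geq2$ and let $A$ satisfy \eqref{eq:A}. Given $C_0,D_0,\eta>0$, there is $\ve>0$, depending only on $n,\Lambda,\alpha,C_h,C_0,D_0$ and $\eta$, with the following property. Let $\mu$ be a Radon measure on $\R^{n+1}$ and $B$ an open ball with $\diam(B\cup\supp\mu)\leq D_0$. Suppose that
\begin{enumerate}
\item $P_{\mu,\alpha}(B)\leq C_0$, and $\mu(B(x,r))\leq C_0r^n$ for $x\in B$ and $0<r\leq r(B)$;
\item $\beta_{\mu,1}(B)\leq\ve$;
\item $\osc_B(T\mu)\leq\ve\, r(B)^n$.
\end{enumerate}
Then there is an $\eta$-Lipschitz graph $\Gamma$ such that
\[
\mu(B\setminus\Gamma)\leq\eta\, r(B)^n.
\]
\end{theor}

In particular, if $\mu(B)\geq C_0^{-1}r(B)^n$, then $\mu(B\cap\Gamma)\geq(1-C_0\eta)\mu(B)$. The constants in \cite{MMP} also depend on the diameter of $\supp\mu$, and so do those in \cite{Pu}, through the local estimates for $K$. The next proposition shows that Theorem~\ref{thm:main} is sharp in several respects.

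\begin{prop}\label{prop:sharp}
Theorem \ref{thm:main} becomes false after any one of the following changes:
\begin{enumerate}
\item[(a)] $P_{\mu,\alpha}$ is replaced by $P_{\mu,\gamma}$ for some $\gamma>\alpha$;
\item[(b)] the flatness hypothesis (2) is dropped;
\item[(c)] $\ve$ is required to be independent of $D_0$;
\item[(d)] the growth condition in (1) is dropped.
\end{enumerate}
In (a) and (b) the matrix is fixed and the balls are arbitrarily small. Moreover $\mu(B)=r(B)^n$, the operators $T_{\mu|_B}$ are uniformly bounded on $L^2(\mu|_B)$, $T\mu$ is constant on $B$, and $\mu$ is absolutely continuous with respect to Lebesgue measure.
\end{prop}

Thus the criterion of \cite{Pu} holds with $P_{\mu,\alpha}$, as was asked there, and fails with $P_{\mu,1}$. Part (a) also shows that the exponent in the doubling hypothesis of \cite[Theorem 1.1]{MMP} has to be tied to the modulus of continuity of $A$.

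We deduce Theorem~\ref{thm:main} from a statement which holds in all codimensions.

\begin{theor}\label{thm:general}
Let $1\leq n<d$, $B=B(0,1)\subset\R^d$ and $C_0,\Lambda,\eta>0$. Let $\omega$ be nondecreasing with $\int_0^1\omega(t)\,dt/t<\infty$, and let $\mathcal F$ be a family of maps $B\to\R^d$ which is equicontinuous on compact subsets of $B$. There is $\ve>0$ with the following property. Let $S_1,S_2$ be matrix fields with $\|S_i(x)^{\pm1}\|\leq\Lambda$ and $\|S_i(x)-S_i(y)\|\leq\omega(|x-y|)$, and let $T$ have the kernel $k(x,x-y)$, where
\begin{equation}\label{eq:k}
k(x,z)=\frac{S_1(x)z}{|S_2(x)z|^{n+1}}.
\end{equation}
Let $\mu$ be a measure on $B$ with growth $C_0$ and let $H\in\mathcal F$. If $\beta_{\mu,1}(B)\leq\ve$ and $\osc_B(T\mu+H)\leq\ve$, then $\mu(B\setminus\Gamma)\leq\eta$ for some $\eta$-Lipschitz graph $\Gamma$.
\end{theor}

Here $\osc_B(T\mu+H)$ is defined by \eqref{eq:osc} with $T_t\mu+H$ in place of $T_t\mu$. For the $n$-Riesz transform $\mathcal R$, whose kernel is $R(z)=z/|z|^{n+1}$, we obtain the theorem of Girela-Sarri\'on and Tolsa in every codimension, in a stronger form.

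\begin{coroll}\label{cor:riesz}
Let $1\leq n<d$ and $C_0,\eta>0$. There is $\ve=\ve(n,d,C_0,\eta)>0$ such that the conclusion of Theorem \ref{thm:main} holds for every finite measure $\mu$ on $\R^d$ and every ball $B$ satisfying (1)--(3) with $\alpha=1$ and $T=\mathcal R$.
\end{coroll}

Our argument uses compactness and gives no explicit value of $\ve$. It does not contain the theorem of \cite{To2}, whose geometric hypothesis is weaker than flatness.

The proof uses neither the variational argument of \cite{GT,Pu} nor the solution of the David--Semmes problem \cite{NTV}. It is an $\ve$-regularity argument: flatness persists down to the first scale where the oscillation of $T\mu$ is felt.

The mechanism for persistence is a fractional energy estimate for the normal heights, followed by a Liouville theorem for $(-\Delta)^{1/2}$. It appears, for Ahlfors--David regular measures with bounded Riesz transform, in the recent solution of the David--Semmes problem in higher codimension \cite{OA}; see also \cite[Section 10]{JN2} and \cite{CLL}. We have no lower regularity, and this causes two difficulties. Mass of very low density may lie away from the approximating plane, which we handle with a variant of the collapse lemma of Jaye and Nazarov \cite{JN1}. Also, a limit measure on a plane may have a density that vanishes on an arbitrary measurable set. We exclude this with a subharmonic function of the harmonic gradient, in the spirit of Stein and Weiss \cite{SW}, whose level sets imitate the catenoid barriers of \cite{HM}. The final step, a stopping time argument and a lower $L^2$ estimate on a graph, follows the scheme of L\'eger \cite{Le} and Tolsa \cite{To1}.

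\subsection*{The structure of the work}
\textit{Section 2} fixes the notation and lists the known results that we use. \textit{Section 3} states the Main Lemma and derives the theorems from it. \textit{Section 4} describes the field near a flat ball. In \textit{Section 5} we classify the reflectionless measures on a plane, and in \textit{Section 6} we prove the Key Lemma on the persistence of flatness. \textit{Sections 7, 8 and 9} complete the proof of the Main Lemma. \textit{Section 10} contains the examples.

\section{Preliminaries and notation}\label{sec:prel}

We write $x=(x',x'')\in\R^n\times\R^{d-n}$, identify $\R^n$ with $\R^n\times\{0\}$ and set $B_r=B(0,r)$. Unless we say otherwise, the constants implicit in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $n$, $d$ and $C_0$. If $\mu$ has growth $C_0$, then
\begin{equation}\label{eq:growth}
\int_{|x-y|\leq r}|x-y|^{1-n}\,d\mu(y)\lesssim r,\qquad \int_{|x-y|>r}|x-y|^{-n-1}\,d\mu(y)\lesssim\frac1r.
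\end{equation}

\medskip\noindent{\bf Flat measures.}
A \emph{flat measure} is one of the form $\theta\Hn|_L$, with $\theta>0$ and $L$ an $n$-plane. We normalize $\Hn$ so that $\sigma_0=\Hn|_{\R^n}$ is Lebesgue measure. Put
\[
\rho_{x,r}(\mu,\sigma)=\sup_f\frac1{r^n}\Big|\int f\Big(\frac{y-x}r\Big)\,d(\mu-\sigma)(y)\Big|,
\]
where $f$ is Lipschitz and $|f(z)|+|\nabla f(z)|\leq(1+|z|)^{-n-1}$. On measures with a common growth constant, $\rho_{x,r}$ metrizes weak convergence. It changes by a bounded factor if we move $x$ by $O(r)$ or multiply $r$ by a factor $\approx1$. We set
\[
\alpha_\mu(x,r)=\inf\big\{\rho_{x,r}(\mu,\theta\Hn|_L):\ \tfrac14\leq\theta\leq4,\ \dist(x,L)\leq r\big\}.
\]
For an affine map $a\colon\R^n\to\R^{d-n}$, let $\sigma[\theta,a]$ be the image of $\theta\,dp$ under $p\mapsto(p,a(p))$. Suppose that $|\theta-1|+|\nabla a|\leq1/2$, that $x=(p,a(p))$, and that $\tilde\sigma$ is flat with $\rho_{x,r}(\sigma[\theta,a],\tilde\sigma)\leq\delta$, $\delta$ small. Then $\tilde\sigma=\sigma[\tilde\theta,\tilde a]$ with
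\begin{equation}\label{eq:close}
|\theta-\tilde\theta|+|\nabla a-\nabla\tilde a|+r^{-1}|a(p)-\tilde a(p)|\lesssim\delta.
\end{equation}
To see this, test with a bump function and with its product with $\dist(\cdot,\supp\tilde\sigma)$.

\medskip\noindent{\bf Singular integrals on Lipschitz graphs.}
From now on a \emph{kernel} is a function $k(x,z)$, continuous in $x$, which is smooth, odd and homogeneous of degree $-n$ in $z\in\R^d\setminus\{0\}$. We write $\|k\|_N=\sup_x\|k(x,\cdot)\|_{C^N(\mathbb S^{d-1})}$.

\begin{theor}\label{thm:graph}
There is $N=N(n,d)\geq1$ such that, if $\Gamma$ is a $1$-Lipschitz graph and $\nu$ has growth $C_0$, then
\[
\int_\Gamma\sup_{t>0}\Big|\int_{|x-y|>t}k(x,x-y)f(y)\,d\nu(y)\Big|^2d\Hn(x)\lesssim\|k\|_N^2\int|f|^2\,d\nu.
\]
\end{theor}

For $k$ independent of $x$ this is the theorem of Coifman, McIntosh and Meyer \cite{CMM}, together with David's passage from $\Hn|_\Gamma$ to any measure with growth \cite[Part III]{Da}. The general case follows by expansion in spherical harmonics, as in \cite[Section 1]{MT}.

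\medskip\noindent{\bf Perturbations of the Riesz kernel.}

\begin{defin}
We call $(\mu,k)$ an \emph{$\ve$-pair} if $\mu$ has compact support and growth $C_0$, $\|k-R\|_{N+1}\leq\ve$, and there is a nondecreasing $\omega$ such that
\[
|k(x,z)-k(y,z)|\leq\omega(|x-y|)\ \text{ for }|z|=1,\qquad \int_0^{\diam\supp\mu}\omega(t)\,\frac{dt}t\leq\ve.
\]
\end{defin}

We may assume that $\omega\leq2\ve$. The notion is invariant under the rescalings $\mu\mapsto r^{-n}\mu(x+r\,\cdot)$. For a scalar function $\vp\in\Lip_c$, the oddness of $k$ gives
\begin{equation}\label{eq:pair}
\begin{split}
\langle k\mu,\vp\rangle&:=\lim_{t\to0}\iint_{|x-y|>t}\vp(x)k(x,x-y)\,d\mu\,d\mu\\
&=\frac12\iint\Big((\vp(x)-\vp(y))k(x,x-y)+\vp(y)\big(k(x,x-y)-k(y,x-y)\big)\Big)d\mu\,d\mu.
\end{split}
\end{equation}
The last integral converges absolutely, by \eqref{eq:growth} and the Dini condition. We say that an $\R^d$-valued measure $m$ on a ball $B$ is a \emph{defect} of $(\mu,k)$ in $B$ if, for some $c\in\R^d$,
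\[
\langle k\mu,\vp\rangle-c\int\vp\,d\mu=\int\vp\,dm\qquad\text{for all }\vp\in\Lip_c(B).
\]
By the Riesz representation theorem, the oscillation \eqref{eq:osc} is the infimum of $|m|(B)$ over all defects.

Fix a smooth radial function $0\leq\zeta\leq1$, equal to $1$ on $B_{1/16}$ and supported in $B_{1/8}$. Put $k_r(x,z)=(1-\zeta(z/r))k(x,z)$, define $R_r$ in the same way, and set
\[
U_r(x)=\int k_r(x,x-y)\,d\mu(y)-c,\qquad \G_r(x,x_0;\nu)=\int\big(R_r(x-y)-R_r(x_0-y)\big)\,d\nu(y).
\]

\begin{lemm}\label{lem:basic}
Let $(\mu,k)$ be an $\ve$-pair with defect $m$ in $B$. For $\vp\in\Lip_c(B)$ and $r>0$,
\begin{equation}\label{eq:local}
\Big|\int\vp\,dm-\int\vp\,U_r\,d\mu\Big|\lesssim\big(r\Lip\vp+\ve\|\vp\|_\infty\big)\,\mu(\supp\vp).
\end{equation}
If $b\geq1$ and $|x-x_0|\leq br$, then
\begin{equation}\label{eq:far}
|U_r(x)-U_r(x_0)-\G_r(x,x_0;\mu)|\lesssim_b\ve.
\end{equation}
\end{lemm}

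\begin{proof}
The difference in \eqref{eq:local} is given by \eqref{eq:pair} with $k-k_r$ in place of $k$. We apply \eqref{eq:growth} and the bound $\int\omega(|x-y|)|x-y|^{-n}d\mu(x)\lesssim\ve$, valid for $y\in\supp\mu$.

For \eqref{eq:far}, let $D=\diam\supp\mu$. Replacing $k_r(x,\cdot)$ by $k_r(x_0,\cdot)$ in $U_r(x)$ costs at most $C\omega(br)(1+\log^+(D/r))\lesssim_b\ve$. Then replacing $k_r(x_0,\cdot)$ by $R_r$ in the difference costs $O_b(\ve)$, by \eqref{eq:growth}.
\end{proof}

\medskip\noindent{\bf Reflectionless measures.}
Following \cite{JN1}, but with no operator bound, we call a measure $\mu$ with growth $C_0$ \emph{reflectionless} if
\[
\lim_{r\to0}\int\vp(x)\,\G_r(x,0;\mu)\,d\mu(x)=0\qquad\text{for all $\vp\in\Lip_c$ with }\int\vp\,d\mu=0.
\]
If $\supp\vp\subset B_{s/2}$, this identity reads
\begin{equation}\label{eq:refl}
\frac12\iint_{B_s\times B_s}(\vp(x)-\vp(y))R(x-y)\,d\mu\,d\mu=-\int\vp(x)\int_{|y|\geq s}\big(R(x-y)-R(-y)\big)\,d\mu(y)\,d\mu(x).
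\end{equation}
On a fixed ball $B$ the last inner integral is $O(1/s)$. A linear functional which vanishes on the functions of mean zero is a multiple of the mean. Hence $(\mu|_{B_s},R)$ has a defect in $B$ whose mass tends to $0$ as $s\to\infty$.

\medskip\noindent{\bf Partial differential equations.}
Let $A$ satisfy \eqref{eq:A} and let $A_s$ be its symmetric part. The gradient of the fundamental solution of the operator with constant coefficients $A(x)$ is the kernel \eqref{eq:k} with $S_2=A_s^{-1/2}$ and $S_1=c_n(\det A_s)^{-1/2}A_s^{-1}$, where $c_n\neq0$. For $x,\tilde x,y$ in a set of diameter $D_0$ with $2|x-\tilde x|\leq|x-y|$, we have
\begin{equation}\label{eq:pde}
|K(x,y)-k(x,x-y)|\lesssim|x-y|^{\alpha-n},\qquad |K(x,y)-K(\tilde x,y)|\lesssim\frac{|x-\tilde x|^\alpha}{|x-y|^{n+\alpha}},
\end{equation}
with constants depending on $n,\Lambda,\alpha,C_h$ and $D_0$. See \cite[Lemmas 2.1 and 2.2]{Pu}, and \cite[Section 3]{MMPT} for a proof of the first estimate without periodicity of $A$. By \eqref{eq:pair} and \eqref{eq:pde}, the limit in \eqref{eq:osc} exists.

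\section{The Main Lemma}

\begin{lemm}[Main Lemma]\label{lem:main}
Given $C_0,\lambda>0$, there is $\ve>0$ with the following property. Let $(\mu,k)$ be an $\ve$-pair with $\rho_{0,1}(\mu,\sigma_0)\leq\ve$, which has a defect of mass at most $\ve$ in $B_{1/\ve}$. Then there is a $\lambda$-Lipschitz map $F\colon\R^n\to\R^{d-n}$ whose graph $\Gamma$ satisfies $\mu(B_1\setminus\Gamma)\leq\lambda$.
\end{lemm}

We first show that the theorems follow from it.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Suppose that the conclusion fails for data $\mu_j,k^j,H_j$ which satisfy the hypotheses with $\ve_j\to0$. In particular $\mu_j(B)>\eta$. After passing to a subsequence, the matrix fields converge locally uniformly to fields $S_1,S_2$, and $\mu_j$ converges weakly in $\R^d$ to a measure $\mu$ with growth which is supported on an $n$-plane $L$. Thus $\mu=g\Hn|_L$ with $g$ bounded, and $\mu$ gives no mass to spheres.

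Let $\lambda>0$ be small, and let $x_0\in L\cap B$ be a Lebesgue point of $g$ with $g(x_0)>0$. We claim that for all small $r$ and all $j\geq j(x_0,r)$ there is a graph $\Gamma$ over $L$ with Lipschitz constant $\lesssim_\Lambda\lambda$ such that
\begin{equation}\label{eq:claim}
\mu_j(B(x_0,r)\setminus\Gamma)\lesssim_\Lambda\lambda\,\mu(B(x_0,r)).
\end{equation}
Let $S=OS_2(x_0)$, where the rotation $O$ is chosen so that $S(L-x_0)=\R^n$. Put $\Psi(x)=S(x-x_0)/(\Lambda r)$, so that $\Psi(B(x_0,r))\subset B_1$. For a small $s>0$, let $x^*$ be the point of $\overline{B}(x_0,s)$ nearest to $x$, and define
\[
\tilde\mu_j=a\,r^{-n}\,\Psi_\sharp\big(\mu_j|_{B(x_0,s)}\big),\qquad \tilde k^j(\Psi(x),Sz)=S\,S_1(x_0)^{-1}k^j(x^*,z).
\]
The constant $a\approx_\Lambda1/g(x_0)$ is chosen so that $\tilde\mu_j\to\sigma_0$ when first $j\to\infty$ and then $r\to0$. The growth constant of $\tilde\mu_j$ does not depend on $r,s,j$. Let $\ve$ be given by the Main Lemma for this constant and for $\lambda$.

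If $k^j(x^*,z)$ is replaced by $S_1(x_0)z/|S_2(x_0)z|^{n+1}$, then $\tilde k^j$ becomes $R$. So, by the Dini condition, we can fix $s$ such that $(\tilde\mu_j,\tilde k^j)$ is an $\ve$-pair for all $r$ and all large $j$. The functions $H_j(x)+\int_{B(x_0,s)^c}k^j(x,x-y)\,d\mu_j(y)$ are equicontinuous at $x_0$, and $\Psi^{-1}(B_{1/\ve})\subset B(x_0,\Lambda^2r/\ve)$. Hence $(\tilde\mu_j,\tilde k^j)$ has a defect in $B_{1/\ve}$ of mass at most $C\ve_jr^{-n}+o(1)$, where $C$ is independent of $r$ and $j$, and $o(1)\to0$ as $r\to0$ uniformly in $j$. The Main Lemma therefore applies for $r$ small and $j$ large. Pulling back its graph by $\Psi$ proves the claim.

By Vitali's covering theorem, there are finitely many balls $B^i\subset B$ as in \eqref{eq:claim}, with disjoint closures, such that $\mu(\R^d\setminus\bigcup B^i)\leq\eta/4$. Let $\Gamma_j^i$ be the corresponding graphs. We take $\lambda$ so small that they are $\eta$-Lipschitz and that the errors \eqref{eq:claim} add up to at most $\eta/4$. Choose $h>0$ such that the discs $B^i\cap L$ are at mutual distance at least $2h/\eta$. Then
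\[
\bigcup_i(\Gamma_j^i\cap B^i)\cap\{x:\dist(x,L)\leq h\}
\]
is the graph of an $\eta$-Lipschitz map on a subset of $L$. By Kirszbraun's theorem it lies in an $\eta$-Lipschitz graph $\Gamma_j$. Weak convergence gives $\limsup_j\mu_j(B\setminus\Gamma_j)\leq\eta/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:riesz}]
Rescale so that $B=B_1$. Since $r(B)\leq D_0$, the bounds \eqref{eq:A} and \eqref{eq:pde} persist with uniform constants. The measure $\mu|_B$ has growth $2^nC_0$. For $x\in B$ put
\[
H(x)=\int_{B^c}K(x,y)\,d\mu(y)+\int_B\big(K(x,y)-k(x,x-y)\big)\,d\mu(y).
\]
By \eqref{eq:pde} and $P_{\mu,\alpha}(B)\leq C_0$, the first term has uniformly bounded $C^\alpha$ seminorm on each compact subset of $B$. In the second term, the region $|x-y|<s$ contributes $O(s^\alpha)$. The rest changes by $O(|x-\tilde x|^\alpha s^{-n-\alpha})$ if $x$ is replaced by $\tilde x\in B(x,s/2)$. So $H$ belongs to a fixed equicontinuous family, and Theorem~\ref{thm:general} applies to $\mu|_B$, $k$ and $H$.

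For the corollary take $S_1=S_2=Id$ and $H=\mathcal R(\chi_{B^c}\mu)$, whose gradient is controlled by $P_{\mu,1}(B)$ on compact subsets of $B$.
\end{proof}

\section{The field near a flat ball}

A flat measure produces no field on its own plane, and a field of size $\approx1$ away from it. The next lemma transfers both facts to $\mu$. Its second part is the variant of the collapse lemma mentioned in the introduction.

\begin{lemm}\label{lem:field}
For every small $t>0$ there is $\delta_1=\delta_1(t)>0$ with the following property. Let $(\mu,k)$ be a $\delta_1$-pair with a defect $m$ in $B(x_0,r)$ of mass at most $\delta_1r^n$. Suppose that $\rho_{x_0,r}(\mu,\sigma)\leq\delta_1$, where $\sigma=\theta\Hn|_L$, $\frac14\leq\theta\leq4$ and $x_0\in L$. Then, with constants independent of $t$:
\begin{enumerate}
\item $|U_r(x_0)|\lesssim t$;
\item if $z-x_0$ is orthogonal to $L$ and $|z-x_0|=r/2$, then
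\[
\mu(B(z,r/8))\lesssim|m|(B(z,r/4))+t\,\mu(B(z,r/4)).
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Assume that $x_0=0$, $r=1$ and $L=\R^n$. We write $o(1)$ for quantities which tend to $0$ with $\delta_1$ when $t$ is fixed. For $|x|\leq1$, the function $y\mapsto R_t(x-y)-R_t(-y)$ is admissible for $\rho_{0,1}$ up to a factor depending on $t$. So \eqref{eq:far} gives
\[
U_t(x)=U_t(0)+\G_t(x,0;\sigma)+o(1),\qquad|x|\leq1.
\]
The function $\G_t(\cdot,0;\sigma)$ is Lipschitz and vanishes on $L$. For $|x''|\geq t$ it equals $c\,\theta\,(0,x''/|x''|)$, where $c=\int_{\R^n}(1+|q|^2)^{-(n+1)/2}dq$.

Let $\vp\geq0$ be a fixed bump function supported in $B_1$ and equal to $1$ on $B_{1/2}$. Then $\int\vp\,d\mu\approx1$ and $\int\vp\,\G_t(\cdot,0;\sigma)\,d\mu=o(1)$. Thus \eqref{eq:local} yields $|U_t(0)|\lesssim t+o(1)$. Moreover $U_t(0)-U_1(0)=o(1)$, because the odd kernel $k_t(0,\cdot)-k_1(0,\cdot)$ has integral zero on $L$. This proves (1).

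It also shows that $z\cdot U_t\gtrsim1$ on $B(z,1/4)$ when $t$ is small. To get (2), apply \eqref{eq:local} to a bump function supported in $B(z,1/4)$ and equal to $1$ on $B(z,1/8)$.
\end{proof}

\section{Reflectionless measures on a plane}

\begin{prop}\label{prop:plane}
A nonzero reflectionless measure supported on an $n$-plane is flat.
\end{prop}

\begin{proof}
We may assume that $\mu=g\sigma_0$, with $g\geq0$ bounded, and work in $\R^n$. Put
\[
v_r(x)=\int\big(R_r(x-y)-R_1(-y)\big)g(y)\,dy-c.
\]
By the classical theory of the Riesz transforms, $v_r$ converges a.e. and in $L^2_{\rm loc}$ to a function $v$ as $r\to0$. Since $\mu$ is reflectionless, we can choose $c$ so that
\begin{equation}\label{eq:gv}
gv=0\quad\text{a.e.}
\end{equation}

\emph{Step 1: $v_r(x)$ is bounded uniformly in $x$ and $r$.} This is a Cotlar-type argument, as in \cite{JN1}. Let $\Theta_i=(2^ir)^{-n}\mu(B(x,2^ir))$. These numbers are bounded and eventually positive, so there is a first $j\geq0$ with $0<\Theta_{j+1}\leq2\Theta_j$. For $i<j$ we have $\Theta_i\leq\Theta_{i+1}/2$. Hence, with $s=2^jr$,
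\[
|v_r(x)-v_s(x)|\lesssim\sum_{i\leq j}\Theta_i\lesssim1.
\]
Let $\vp\geq0$ be a bump function supported in $B(x,2s)$ and equal to $1$ on $B(x,s)$. By \eqref{eq:gv} and the antisymmetry used in \eqref{eq:local}, we have $|\int\vp\,v_s\,d\mu|\lesssim\mu(B(x,2s))\lesssim\int\vp\,d\mu$. Since $v_s=v_s(x)+O(1)$ on $B(x,2s)$, we get $|v_s(x)|\lesssim1$.

\emph{Step 2: the harmonic extension.} Regard $R$ as a kernel in $\R^{n+1}$ and define, for $(x,t)\in\R^{n+1}_+$,
\[
V(x,t)=(w,u)(x,t)=\int\big(R(x-y,t)-(R_1(-y),0)\big)g(y)\,dy-(c,0).
\]
The field $V$ is harmonic, and $DV$ is symmetric and traceless. The last component $u$ is a positive multiple of the Poisson extension of $g$, so $u>0$. Also $w(x,t)=v_t(x)+O(1)$. Thus $V$ is bounded, and after multiplying it by a constant we may assume that $|V|\leq1$. The boundary values of $w$ and $u$ are multiples of $v$ and $g$. By \eqref{eq:gv}, at almost every boundary point one of them vanishes.

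\emph{Step 3: a barrier.} Let $q=1-1/(4n)$, let $a,\tau>0$, and put
\[
\gamma(s)=as^q+\tau\log s,\qquad p=\gamma'(s)=aqs^{q-1}+\tau/s,\qquad0<s\leq1.
\]
If $\tau$ is small in terms of $a$, then $\tau/s\leq p(1+p^2)/(2n)$. Indeed, if $\tau/s>p/(2n)$, then $s^q<2n\tau/(aq)$. This makes $s$ so small that $p^2\geq2n$, and then $\tau/s\leq p\leq p^3/(2n)$. Since $s|\gamma''|\leq p/(4n)+\tau/s$, we obtain
\begin{equation}\label{eq:gamma}
\frac{n|\gamma''|}{1+p^2}<\frac ps.
\end{equation}
Let $\psi(w,u)=u+\gamma(|w|)$, with $\psi=-\infty$ if $w=0$. The set $Z=\{|w|\leq1,\ 0\leq u\leq1,\ \psi\geq a\}$ is compact and $\psi$ is smooth near it. We claim that on $Z$
\begin{equation}\label{eq:X}
\tr(D^2\psi\,X^2)>0\quad\text{for every symmetric traceless $X\neq0$ with $X\nabla\psi=0$.}
\end{equation}
Let $s=|w|$ and $e=w/s$, so that $\nabla\psi=(pe,1)$. Complete $f_1=(e,-p)/\sqrt{1+p^2}$ to an orthonormal basis $f_1,\dots,f_n$ of $(\nabla\psi)^\perp$. The vectors $f_2,\dots,f_n$ are horizontal and orthogonal to $e$. Put $X_{ij}=f_i\cdot Xf_j$ and $\Sigma=\sum_{j\geq2}|Xf_j|^2$. Since $X_{11}=-\sum_{j\geq2}X_{jj}$, we have
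\[
|Xf_1|^2=X_{11}^2+\sum_{j\geq2}X_{1j}^2\leq n\Sigma.
\]
In particular $\Sigma>0$. As $X(e,0)=Xf_1/\sqrt{1+p^2}$, it follows from \eqref{eq:gamma} that
\[
\tr(D^2\psi\,X^2)=\frac{\gamma''}{1+p^2}|Xf_1|^2+\frac ps\,\Sigma>0.
\]

By \eqref{eq:X} and compactness, there is $b>0$ such that $\tr(D^2\psi\,X^2)+b|X\nabla\psi|^2\geq0$ on $Z$ for all symmetric traceless $X$. For $X=DV$ this says that $\Delta e^{b\psi(V)}\geq0$ where $\psi(V)>a$. So $(e^{b\psi(V)}-e^{ba})^+$ is bounded, continuous and subharmonic in $\R^{n+1}_+$. Its boundary values vanish a.e., because $\psi\leq a$ when $w=0$ or $u=0$. Hence it vanishes identically, that is,
\[
u+a|w|^q+\tau\log|w|\leq a\quad\text{in }\R^{n+1}_+.
\]
Letting $\tau\to0$ and then $a\to0$, we find that $u\leq0$ wherever $w\neq0$. Therefore $w\equiv0$. Then $\nabla_xu=\partial_tw=0$, and $g$ is constant.
\end{proof}

\section{The Key Lemma}

\begin{prop}\label{prop:liouville}
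There is $\delta_0=\delta_0(n,d,C_0)>0$ such that every reflectionless measure $\mu$ with $\alpha_\mu(0,r)\leq\delta_0$ for all $r\geq1$ is flat.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{prop:plane}, there are reflectionless measures $\mu_j$, not supported on any $n$-plane, with $\alpha_{\mu_j}(0,r)\leq1/j$ for $r\geq1$.

\emph{Step 1: normalization.} Put
\[
b_j(r)^2=\inf_L\frac1{r^{n+2}}\int_{B_{4r}}\dist(x,L)^2\,d\mu_j
\]
and let $L_r$ be a minimizing plane. The number $\sup_{r\geq1}b_j(r)$ is positive and tends to $0$. After dilating $\mu_j$, we may assume that $b_j(r)\leq2b_j$ for $r\geq1$, where $b_j=b_j(1)$.

For $j$ large and $r\geq1$, flatness provides $n+1$ balls in $B_{4r}$, each of mass $\gtrsim r^n$, such that any choice of one point from each spans a simplex of $n$-volume $\gtrsim r^n$. By Chebyshev's inequality, these points can be chosen within $Cb_jr$ of both $L_r$ and $L_{2r}$. Therefore
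\[
\dist(x,L_r)\leq\dist(x,L_{2r})+Cb_j(r+|x|).
\]
Summing over dyadic radii, we get $\int_{B_r}\dist(x,L_1)^2\,d\mu_j\lesssim b_j^2r^{n+2}\log^2(2r)$. Apply a rigid motion which takes $L_1$ to $\R^n$ and moves the origin by at most $4$. With $h_j(x)=x''/b_j$, we then have
\begin{gather}
\int_{B_r}|h_j|^2\,d\mu_j\lesssim r^{n+3}\quad\text{for }r\geq1,\label{eq:hgrowth}\\
\int_{B_{10}}\dist(x,L)^2\,d\mu_j\geq b_j^2\quad\text{for every $n$-plane }L.\label{eq:minimal}
\end{gather}
Along a subsequence, $\mu_j\to\theta\sigma_0$ with $\frac14\leq\theta\leq4$, and $h_j\mu_j\to h\,\theta\sigma_0$, where $\int_{|p|<r}|h|^2\,dp\lesssim r^{n+3}$ for $r\geq1$.

\emph{Step 2: the energy estimate.} Let $\supp\vp\subset B_r$, $\int\vp\,d\mu_j=0$ and $s\geq2r\geq2$. We take the last $d-n$ components of \eqref{eq:refl} and divide by $b_j$. By \eqref{eq:hgrowth}, $\int_{|y|\geq s}|h_j||y|^{-n-2}d\mu_j\lesssim s^{-1/2}$, so
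\begin{equation}\label{eq:normal}
\Big|\iint_{B_s\times B_s}\frac{(h_j(x)-h_j(y))(\vp(x)-\vp(y))}{|x-y|^{n+1}}\,d\mu_j\,d\mu_j\Big|\lesssim\int|\vp|\Big(\frac{|h_j|}s+\frac r{s^{1/2}}\Big)d\mu_j.
\end{equation}
Let $\chi$ be a bump function supported in $B_r$ and equal to $1$ on $B_{r/2}$. Let $f$ be a component of $h_j$ minus its mean with respect to $\chi^2\mu_j$. This mean is bounded uniformly in $j$. We use \eqref{eq:normal} with $\vp=\chi^2f$ and $s=2r$, together with the identity
\[
(f(x)-f(y))(\chi^2f(x)-\chi^2f(y))=(\chi f(x)-\chi f(y))^2-f(x)f(y)(\chi(x)-\chi(y))^2.
\]
By \eqref{eq:growth} and \eqref{eq:hgrowth}, the last term has a bounded contribution. Hence, for every $r$,
\begin{equation}\label{eq:energy}
\iint_{B_r\times B_r}\frac{|h_j(x)-h_j(y)|^2}{|x-y|^{n+1}}\,d\mu_j\,d\mu_j\leq C_r.
\end{equation}

\emph{Step 3: $h$ is affine.} Let $\psi\in C_c^\infty(\R^n)$ have integral zero, and extend it to a function in $C_c^\infty(\R^d)$. Subtract $o(1)$ times a fixed bump function to obtain $\vp_j$ with $\int\vp_j\,d\mu_j=0$, and use $\vp_j$ in \eqref{eq:normal}.

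If we replace $|x-y|$ by $\max(|x-y|,\tau)$ in the left side, the error is $O_s(\tau^{1/2})$, by \eqref{eq:energy}, \eqref{eq:growth} and Cauchy--Schwarz. The modified integral converges as $j\to\infty$ to
\[
2\theta^2\int_{|p|<s}h(p)\int_{|q|<s}\frac{\psi(p)-\psi(q)}{\max(|p-q|,\tau)^{n+1}}\,dq\,dp.
\]
Let $\tau\to0$ and then $s\to\infty$. Since $(-\Delta)^{1/2}\psi(p)=O(|p|^{-n-2})$, we obtain
\[
\int h\,(-\Delta)^{1/2}\psi\,dp=0.
\]
The constant in this decay is bounded by a Schwartz seminorm of $\psi$, so the identity extends to all Schwartz functions with integral zero. Thus $\widehat h$ is supported at the origin. So $h$ is a polynomial, and by its growth it is affine.

\emph{Step 4: strong convergence.} Fix $z\notin\R^n$ and a small $t>0$. For $j$ large we apply Lemma~\ref{lem:field}(2) to $(\mu_j|_{B_s},R)$, with $x_0=(z',0)$, and let $s\to\infty$. By \eqref{eq:hgrowth},
\[
\mu_j(B(z,|z''|/4))\lesssim t\,\mu_j(B(z,|z''|/2))\lesssim_zt\,b_j^2.
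\]
Since $t$ is arbitrary, a finite covering shows that, for each $\ell>0$,
\begin{equation}\label{eq:nodust}
\mu_j(B_{10}\cap\{|x''|\geq\ell\})=o(b_j^2).
\end{equation}
Now let $\ell$ be small, partition $\R^n$ into cubes $I$ of side $\ell$, and put $\tilde I=I\times\{|x''|<\ell\}$. We have $\mu_j(\tilde I)\to\theta\ell^n$, and the mean $h_{j,I}$ of $h_j$ on $\tilde I$ tends to the mean of $h$ on $I$. For $j$ large, summing over the cells that meet $B_{10}$ and using \eqref{eq:energy},
\[
\sum_I\int_{\tilde I}|h_j-h_{j,I}|^2\,d\mu_j\lesssim\sum_I\ell^{-n}\iint_{\tilde I\times\tilde I}|h_j(x)-h_j(y)|^2\,d\mu_j\,d\mu_j\lesssim\ell.
\]
Together with \eqref{eq:nodust}, and since $\ell$ is arbitrary, this gives $\int_{B_{10}}|h_j(x)-h(x')|^2\,d\mu_j\to0$. The plane $L=\{x''=b_jh(x')\}$ then contradicts \eqref{eq:minimal}.
\end{proof}

We fix $\delta_0$ so small that $\alpha_\mu(0,1)\leq\delta_0$ implies $\mu\neq0$.

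\begin{lemm}[Key Lemma]\label{lem:key}
For every $\delta>0$ there is $\kappa>0$ with the following property. Let $(\mu,k)$ be a $\kappa$-pair with a defect of mass at most $\kappa r^n$ in $B(x,r/\kappa)$. If $\alpha_\mu(x,s)\leq\delta_0$ for $r\leq s\leq r/\kappa$, then $\rho_{x,r}(\mu,\sigma)\leq\delta$ for some flat measure $\sigma$.
\end{lemm}

\begin{proof}
Otherwise there are counterexamples $\mu_j$ with $x=0$, $r=1$ and $\kappa_j\to0$, which converge weakly to a measure $\mu$ with $\alpha_\mu(0,s)\leq\delta_0$ for all $s\geq1$.

Let $\vp\in\Lip_c$ have $\mu$-mean zero. Subtract $o(1)$ times a fixed bump function to get $\vp_j$ with $\mu_j$-mean zero. For fixed $t>0$, Lemma~\ref{lem:basic} gives
\[
\int\vp_j\,\G_t(\cdot,0;\mu_j)\,d\mu_j=O_\vp(t)+o(1)\quad\text{as }j\to\infty.
\]
Also $\G_t(\cdot,0;\mu_j)\to\G_t(\cdot,0;\mu)$ locally uniformly. So $\mu$ is reflectionless, and it is flat by Proposition~\ref{prop:liouville}. Since $\rho_{0,1}(\mu_j,\mu)\to0$, this is a contradiction.
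\end{proof}

\section{A lower estimate on Lipschitz graphs}

The Key Lemma does not prevent the density and the slope of the approximating planes from drifting slowly over many scales. We control the drift with the next lemma. For the Riesz kernel, closely related estimates are in \cite[Theorem 1.3]{To1} and \cite{CLL}.

\begin{lemm}\label{lem:lower}
There are $\lambda_0>0$ and $M\geq10\sqrt n$, depending only on $n$ and $d$, with the following property. Let $F\colon\R^n\to\R^{d-n}$ and $g-1\colon\R^n\to\R$ be smooth and supported in $[-3,3]^n$. Suppose that $|\nabla F|\leq\lambda_0$ and $\|k-R\|_{N+1}\leq\lambda_0$. Put $\Phi(p)=(p,F(p))$ and
\[
\mathcal S(p)=\pv\int(k-k_M)\big(\Phi(p),\Phi(p)-\Phi(q)\big)\,g(q)\,dq.
\]
Then $\|g-1\|_2+\|\nabla F\|_2\lesssim\|\mathcal S\|_2$.
\end{lemm}

\begin{proof}
Let $W=(g-1,\nabla F)$. Let $\mathcal S_\infty$ be defined like $\mathcal S$ with $k$ in place of $k-k_M$, the principal value being taken at infinity too. Fix $p$ and omit the first argument $\Phi(p)$ of $k$. Since $k_M$ is odd, we may subtract $k_M(p-q,0)$ from the integrand of $\mathcal S_\infty-\mathcal S$. This gives
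\[
|\mathcal S_\infty(p)-\mathcal S(p)|\lesssim\int\frac{|F(p)|+|F(q)|}{(M+|p-q|)^{n+1}}\,dq+\int\frac{|g(q)-1|}{(M+|p-q|)^n}\,dq.
\]
By the inequalities of Young and Poincar\'e,
\begin{equation}\label{eq:tail}
\|\mathcal S_\infty-\mathcal S\|_2\lesssim M^{-1/2}\|W\|_2.
\end{equation}

Next we write $\mathcal S_\infty$ as a singular integral of $W$. Let $q=p+te$ with $|e|=1$, and put $a=(F(q)-F(p))/t$. Then $k(\Phi(p)-\Phi(q))=-t^{-n}k(e,a)$ and $t\,\partial_ta=\nabla F(q)e-a$. The function
\[
\chi(e,a)=\int_0^1\big(k(e,sa)-k(e,0)\big)\,\frac{ds}s
\]
is odd in $(e,a)$ and satisfies $\partial_a\chi\,a=k(e,a)-k(e,0)$. Hence
\[
k(e,a)-k(e,0)=\partial_a\chi(e,a)\,\nabla F(q)e-t\,\partial_t\big[\chi(e,a)\big].
\]
We integrate against $de\,dt/t$. The term $k(e,0)$ disappears by oddness. So do the boundary terms, since $a\to\nabla F(p)e$ as $t\to0$ and $a\to0$ as $t\to\infty$. We obtain
\[
\mathcal S_\infty(p)=\pv\int\mathbf k\big(\Phi(p),\Phi(p)-\Phi(q)\big)W(q)\,dq,
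\]
where, for a scalar $\gamma$ and a $(d-n)\times n$ matrix $Y$,
\[
\mathbf k(x,z)(\gamma,Y)=k(x,z)\,\gamma+\int_0^1(\partial_{z''}k)(x,(z',sz''))\,ds\ Yz'.
\]
This expression is odd and homogeneous of degree $-n$ in $z$. For $k=R$ and $z''=0$ it reduces to
\[
\mathbf R(z')(\gamma,Y)=\frac{(\gamma z',Yz')}{|z'|^{n+1}}.
\]
Since $\nabla F$ is a gradient, Plancherel's theorem gives $\|\pv\mathbf R*W\|_2\approx\|W\|_2$.

Finally, multiply $\mathbf k(x,(z',\lambda_0z''))-\mathbf R(z')$ by a smooth even cutoff in $z''/|z'|$ which equals $1$ for $|z''|\leq|z'|$. The result is a kernel with $\|\cdot\|_N\lesssim\lambda_0$. Theorem~\ref{thm:graph}, applied on the graph of $F/\lambda_0$, shows that
\[
\|\mathcal S_\infty-\pv\mathbf R*W\|_2\lesssim\lambda_0\|W\|_2.
\]
With \eqref{eq:tail}, this proves the lemma for $\lambda_0$ small and $M$ large.
\end{proof}

\section{The stopping time condition and the approximating graph}

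We begin the proof of the Main Lemma. We may assume that $\lambda$ is small, and in particular that $2\lambda\leq\lambda_0$. It suffices to find a $2\lambda$-Lipschitz graph. We choose parameters in the order
\[
\lambda\gg t\gg\delta\gg\kappa\gg\ve,
\]
each small in terms of the previous ones. In particular $\delta\leq t^2$, $\delta\ll\min(\delta_0,\delta_1(t))$, and $\kappa$ is admissible in the Key Lemma for $\delta^2$. Let $m$ be the defect, extended by zero outside $B_{1/\ve}$. Fix an integer $J\geq1$. No estimate will depend on it.

\medskip\noindent{\bf The tree.}
We use the half-open dyadic cubes $Q\subset\R^n$ with side $\ell(Q)\leq1$ and center $p_Q$. Two cubes \emph{touch} if their closures meet, and they are \emph{neighbors} if they touch and have the same side. We construct a family $\mathcal T$ of cubes generation by generation, with a refinement rule like that of \cite{DLS}. Each $Q\in\mathcal T$ carries a flat measure $\sigma_Q=\sigma[\theta_Q,a_Q]$, and we put $x_Q=(p_Q,a_Q(p_Q))$.

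All unit cubes belong to $\mathcal T$, with $\sigma_Q=\sigma_0$. A cube $Q\in\mathcal T$ is \emph{subdivided}, which means that its children are added to $\mathcal T$, if and only if:
\begin{enumerate}
\item[(a)] $Q\subset[-2,2]^n$;
\item[(b)] all neighbors of $Q$ belong to $\mathcal T$;
\item[(c)] $|\theta_Q-1|+|\nabla a_Q|\leq\lambda$;
\item[(d)] $|m|\big(B(x_Q,\ell(Q)/\kappa)\big)\leq\kappa\,\ell(Q)^n$;
\item[(e)] $\ell(Q)>2^{-J}$.
\end{enumerate}

\begin{lemm}
The measures $\sigma_Q$ can be chosen so that
\begin{equation}\label{eq:flatQ}
\rho_{x_Q,\ell(Q)}(\mu,\sigma_Q)\leq\delta
\end{equation}
for all $Q\in\mathcal T$ that meet $\{|p|\leq3M\}$, and so that
\begin{equation}\label{eq:coherent}
|\theta_Q-\theta_P|+|\nabla a_Q-\nabla a_P|+\ell(Q)^{-1}|a_Q(p_Q)-a_P(p_Q)|\lesssim\delta
\end{equation}
whenever $P\in\mathcal T$ is a child or a neighbor of $Q\in\mathcal T$.
\end{lemm}

\begin{proof}
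For unit cubes, \eqref{eq:flatQ} holds when $\ve$ is small. Suppose that $Q$ is to be subdivided, and let $\ell(Q)\leq s\leq\ell(Q)/\kappa$.

If $s\leq1$, take the ancestor $Q'$ of $Q$ with $\ell(Q')\leq s<2\ell(Q')$. Summing \eqref{eq:coherent} along the chain from $Q$ to $Q'$, we get $\dist(x_Q,\supp\sigma_{Q'})\lesssim\delta s$ and $|x_Q-x_{Q'}|\lesssim s$. So $\alpha_\mu(x_Q,s)\lesssim\delta$. If $s>1$, the same bound follows from $\rho_{0,1}(\mu,\sigma_0)\leq\ve$.

By (d) and the Key Lemma, there is a flat $\sigma$ with $\rho_{x_Q,\ell(Q)}(\mu,\sigma)\leq\delta^2$. We assign it to all the children $P$ of $Q$. Then \eqref{eq:close} gives \eqref{eq:coherent} for $P$ and $Q$. Consequently $|x_P-x_Q|\lesssim\ell(Q)$ and $\rho_{x_P,\ell(P)}(\mu,\sigma_P)\lesssim\delta^2$, which gives \eqref{eq:flatQ}.

If $P,P'$ are neighbors in the new generation, their parents are equal or neighbors. By induction $|x_P-x_{P'}|\lesssim\ell(P)$. Now \eqref{eq:flatQ} and \eqref{eq:close} give \eqref{eq:coherent} for $P$ and $P'$, with a constant that does not depend on the generation.
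\end{proof}

\medskip\noindent{\bf The graph.}
The cubes of $\mathcal T$ which are not subdivided are called \emph{leaves}. They form a locally finite partition of $\R^n$. Let $\ell(p)$ be the side of the leaf containing $p$.

If $Q$ is a leaf, no cube of side $\ell(Q)/2$ touching $Q$ is subdivided, by (b). So the sides of touching leaves differ at most by a factor $2$, and every leaf meeting the interior of $2Q$ touches $Q$. In particular, if $P,Q$ are leaves and $\frac54P$ meets $\frac54Q$, then $P$ and $Q$ touch and satisfy \eqref{eq:coherent}.

Let $\{\vp_Q\}$ be a smooth partition of unity indexed by the leaves, with $\supp\vp_Q\subset\frac54Q$, $\vp_Q\gtrsim1$ on $Q$ and $|\nabla^i\vp_Q|\lesssim\ell(Q)^{-i}$ for $i\leq2$. Let $0\leq\chi\leq1$ be a smooth bump function on $\R^{d-n}$ which equals $1$ on the unit ball. Define
\[
d\mu_Q(x)=\vp_Q(x')\,\chi\Big(\frac{x''-a_Q(x')}{\ell(Q)}\Big)\,d\mu(x).
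\]
Put $\tilde\theta_Q=\|\mu_Q\|/\int\vp_Q$ if $\ell(Q)<1$, and $\tilde\theta_Q=1$ if $\ell(Q)=1$. By \eqref{eq:flatQ}, $\tilde\theta_Q=\theta_Q+O(\delta)$. Set
\[
F=\sum_Q\vp_Qa_Q,\qquad g=\sum_Q\tilde\theta_Q\vp_Q.
\]
The functions $F$ and $g-1$ are smooth and supported in $[-3,3]^n$. By \eqref{eq:coherent}, for each leaf $Q$ we have on $\frac54Q$
\begin{equation}\label{eq:Fg}
\frac{|F-a_Q|}{\ell(Q)}+|\nabla F-\nabla a_Q|+\ell(Q)|\nabla^2F|+|g-\theta_Q|+\ell(Q)|\nabla g|\lesssim\delta.
\end{equation}
Since parents satisfy (c), it follows that $|\nabla F|\leq2\lambda$. Summing \eqref{eq:coherent} along chains, we also get $|F-a_Q|\lesssim\delta\ell(Q)$ on $Q$ for every $Q\in\mathcal T$. In particular $|F|\lesssim\delta$.

We now show that little mass lies far from the graph. Put
\[
h(x)=|x''-F(x')|,\qquad\Omega=\{x\in B_{2M}:h(x)>\ell(x')/8\}.
\]

\begin{lemm}\label{lem:dust}
We have $\mu(\Omega)\lesssim\delta$.
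\end{lemm}

\begin{proof}
The part of $\Omega$ where $h>1$ has mass $\lesssim\ve$. For a leaf $Q$, the part where $x'\in Q$ and $h\leq\ell(Q)$ has mass $\lesssim\delta\ell(Q)^n$, by \eqref{eq:flatQ}. These contributions add up to $O(\delta)$. The rest of $\Omega$ is covered by the sets
\[
W_Q=\{x:x'\in Q,\ \ell(Q)/2<h(x)\leq\ell(Q)\},\qquad Q\text{ subdivided}.
\]
Let $z\in W_Q$ and $r=2\dist(z,\supp\sigma_Q)$. If $\lambda$ and $\delta$ are small, the ratio of $r$ to $2h(z)$ is close to $1$. So $B(z,r/4)$ is contained in
\[
W_Q^*=\{x:x'\in3Q,\ \ell(Q)/8<h(x)<2\ell(Q)\}.
\]
By \eqref{eq:flatQ} and (d), Lemma~\ref{lem:field}(2) applies with $\sigma=\sigma_Q$ and $x_0$ the projection of $z$ onto $\supp\sigma_Q$. A bounded number of the balls $B(z,r/8)$ cover $W_Q$, whence
\[
\mu(W_Q)\lesssim|m|(W_Q^*)+t\,\mu(W_Q^*).
\]
The sets $W_Q^*$ have bounded overlap. They lie in $\Omega$, because (b) gives $\ell(p)\leq\ell(Q)$ for $p\in3Q$. Thus $\mu(\Omega)\lesssim\delta+\ve+t\mu(\Omega)$, and the last term can be absorbed.
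\end{proof}

\section{The conclusion of the proof of the Main Lemma}

\begin{lemm}\label{lem:drift}
We have $\|g-1\|_2+\|\nabla F\|_2\lesssim t$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:lower}, it suffices to show that $\|\mathcal S\|_2\lesssim t$. For $|p|>M$ we have $\mathcal S(p)=0$ by oddness. Let $|p|\leq M$, let $P$ be the leaf containing $p$, and put $r=\ell(P)$ and $x=\Phi(p)$. We split
\[
k-k_M=(k-k_r)+(k_r-k_M).
\]
The first kernel only involves points $q\in\frac54P$. For these, \eqref{eq:Fg} gives
\[
\Phi(q)-\Phi(p)=D\Phi(p)(q-p)+O(\delta|q-p|^2/r),\qquad g(q)=g(p)+O(\delta|q-p|/r).
\]
By oddness, its contribution to $\mathcal S(p)$ is $O(\delta)$.

Let $f(y)=(k_r-k_M)(x,x-y)$, which is supported in $B_{2M}$, and let $\nu=\mu-\sum_Q\mu_Q\geq0$. Then
\begin{equation}\label{eq:split}
\int(f\circ\Phi)\,g\,dq=\int f\,d\mu-\int f\,d\nu+\sum_Q\Big(\tilde\theta_Q\int(f\circ\Phi)\,\vp_Q\,dq-\int f\,d\mu_Q\Big).
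\end{equation}
We estimate the three terms in turn.

The first equals $U_r(x)-U_M(x)$. Translate $\sigma_P$ by $O(\delta r)$ so that its plane passes through $x$. This changes $\rho_{x,r}(\mu,\sigma_P)$ by $O(\delta)$. Also $|m|(B(x,r))\lesssim\kappa r^n$, by (d) for the parent of $P$ if $r<1$, and by hypothesis if $r=1$. So Lemma~\ref{lem:field}(1) gives $|U_r(x)|\lesssim t$. The same argument with $\sigma_0$ gives $|U_M(x)|\lesssim t$.

For the second, suppose that $h(y)\leq\ell(y')/8$ and $y'\in\frac54Q$. Then $|y''-a_Q(y')|\leq\ell(Q)$ by \eqref{eq:Fg}. Hence $\nu|_{B_{2M}}$ is carried by $\Omega$. Smooth radial truncations are averages of sharp ones, so Theorem~\ref{thm:graph} and Lemma~\ref{lem:dust} show that this term has $L^2(dp)$ norm $\lesssim\mu(\Omega)^{1/2}\lesssim\delta^{1/2}$.

In the third, only leaves meeting $\{|q|\leq3M\}$ occur. If $Q$ touches $P$, then $r\approx\ell(Q)$. Otherwise $p$ is not in the interior of $2Q$. In both cases,
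\[
|\nabla f(y)|\lesssim E_Q:=\big(\ell(Q)+|p-p_Q|\big)^{-n-1}\qquad\text{for }y'\in\tfrac54Q.
\]
If $\ell(Q)<1$, the two measures compared in \eqref{eq:split} have the same mass, so we may replace $f$ by $f-f(x_Q)$. By \eqref{eq:flatQ} and \eqref{eq:Fg}, both integrals then equal
\[
\int\big(f(y)-f(x_Q)\big)\vp_Q(y')\,d\sigma_Q(y)+O\big(\delta\,\ell(Q)^{n+1}E_Q\big).
\]
If $\ell(Q)=1$, then $|f|\lesssim E_Q\approx1$ over $\frac54Q$, and the same bound for the difference holds without subtracting $f(x_Q)$. So the third term is at most
\[
C\delta\sum_Q\frac{\ell(Q)^{n+1}}{(\ell(Q)+|p-p_Q|)^{n+1}}.
\]
This is a Marcinkiewicz integral over disjoint cubes in a bounded region. By duality and the Hardy--Littlewood maximal theorem, its $L^2$ norm is $\lesssim\delta$.

Altogether $\|\mathcal S\|_2\lesssim t+\delta^{1/2}\lesssim t$.
\end{proof}

Call a leaf \emph{bad} if it violates (c) or (d). On a leaf that violates (c) we have $|g-1|+|\nabla F|\geq\lambda/2$, by \eqref{eq:Fg}. On a leaf that violates (d), the Hardy--Littlewood maximal function of the projection of $|m|$ onto $\R^n$ is $\gtrsim\kappa^{n+1}$. Lemma~\ref{lem:drift} and the weak type $(1,1)$ inequality give
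\begin{equation}\label{eq:bad}
\sum_{Q\text{ bad}}\ell(Q)^n\lesssim\frac{t^2}{\lambda^2}+\frac{\ve}{\kappa^{n+1}}.
\end{equation}

Let $Q$ be a leaf with $\ell(Q)>2^{-J}$ which meets $(-1,1)^n$. If $Q$ violates (b), it touches a leaf of side $2\ell(Q)$. Repeating this as long as possible, we reach a leaf $Q^*$ which satisfies (b) and (e), with $Q$ contained in the interior of $3Q^*$; if $Q$ satisfies (b) we take $Q^*=Q$. If $Q^*$ violated (a), it would be a unit cube disjoint from $(-2,2)^n$, and $Q$ would miss $(-1,1)^n$. So $Q^*$ is bad. Hence the total volume of these leaves $Q$ also satisfies the bound \eqref{eq:bad}.

A point $x\in B_1\setminus\Omega$ with $h(x)>2^{-J}$ lies over such a leaf $Q$, within distance $C\ell(Q)$ of $x_Q$. By growth and Lemma~\ref{lem:dust},
\[
\mu\big(\{x\in B_1:|x''-F(x')|>2^{-J}\}\big)\leq C\Big(\delta+\frac{t^2}{\lambda^2}+\frac\ve{\kappa^{n+1}}\Big)\leq\lambda.
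\]
The maps $F=F_J$ are $2\lambda$-Lipschitz and vanish outside $[-3,3]^n$. A subsequence converges uniformly as $J\to\infty$. By Fatou's lemma, the graph $\Gamma$ of the limit satisfies $\mu(B_1\setminus\Gamma)\leq\lambda$. This proves the Main Lemma, and with it Theorems~\ref{thm:main} and~\ref{thm:general}.\qed

\section{The sharpness of the hypotheses}

We prove Proposition~\ref{prop:sharp}. Here $d=n+1$ and $n\geq2$.

\medskip\noindent{\bf Parts (a), (b) and (c).}
The idea is that a small change of $A$, in the presence of a strong external field, can cancel the field of a small piece of the measure.

Let $0<\gamma\leq1$ and $0<\delta_j\leq1$. Fix a smooth measure $\nu\geq0$, with compact support away from the origin, whose Newtonian potential has nonzero gradient at the origin. For $j\geq j_0$, with $j_0$ large, let $B^j=B(x_j,r_j)$, where $x_j=2^{-j}e_1$ and $r_j\to0$ very fast. Let $\phi\geq0$ be smooth, supported in $B_1$ and of integral $1$. Let $\tau_j$ be the measure with density
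\[
\frac{r_j^{\gamma-1}}{\delta_j}\,\phi\Big(\frac{(x-x_j)'}{r_j},\frac{(x-x_j)''}{\delta_jr_j}\Big).
\]
It is carried by $B^j$ and has mass $r_j^{n+\gamma}$. Put $\mu=\nu+\sum_j\tau_j$ and let $u_0$ be its Newtonian potential, so that $-\Delta u_0=\mu$.

On $2B^j$, the potential of $\mu-\tau_j$ has Hessian bounded above and gradient bounded below, uniformly in $j$. Let $l_j$ be its affine Taylor polynomial at $x_j$. With standard cutoffs $\chi_j$, equal to $1$ on $B^j$ and supported in $2B^j$, define
\[
u=u_0+\sum_j\chi_j(l_j-u_0),\qquad e=\nabla u,\qquad w=\nabla u_0-\nabla u.
\]
On $2B^j$ we have $|w|+r_j|\nabla w|+r_j|\nabla e|\leq C(\delta_j)r_j^\gamma$, and so $|e|\approx1$ if $r_j$ is small. Let $A=Id$ outside the balls $2B^j$, and inside them
\[
A=Id+\frac{w\otimes e+e\otimes w}{|e|^2}-\frac{(w\cdot e)\,e\otimes e}{|e|^4}.
\]
Then $A$ is symmetric and $A\nabla u=\nabla u_0$. On $2B^j$,
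\begin{equation}\label{eq:Aex}
\|A-Id\|\leq C(\delta_j)r_j^\gamma\leq\tfrac12,\qquad[A]_{C^\alpha}\leq C(\delta_j)r_j^{\gamma-\alpha}.
\end{equation}
Thus $L_Au=\mu$, and $u=u_0$ near infinity. So $u$ is the single layer potential of $\mu$, and $T\mu=\nabla l_j$ is constant on $B^j$.

Consider $\mu_j=r_j^{-\gamma}\mu$. It satisfies $\mu_j(B^j)=r_j^n$ and the growth condition in $B^j$ with a uniform constant. Moreover
\[
\beta_{\mu_j,1}(B^j)\leq\delta_j,\qquad P_{\mu_j,\gamma}(B^j)\lesssim1+\int_{(B^j)^c}\frac{d\mu(y)}{|y-x_j|^{n+\gamma}}\lesssim1,\qquad\osc_{B^j}(T\mu_j)=0.
\]
But $\mu_j$ vanishes on every Lipschitz graph, and on every uniformly rectifiable set.

For (a), it suffices to consider $\alpha<\gamma\leq1$. Take $\delta_j\to0$ and $r_j$ so small that $C(\delta_j)r_j^{\gamma-\alpha}\leq1$. For (b), take $\gamma=\alpha$ and $\delta_j=1$. In both cases $A$ is $\alpha$-H\"older continuous, by \eqref{eq:Aex}.

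In both cases the operators $T_{\mu_j|_{B^j}}$ are also uniformly bounded on $L^2$. Indeed, $\mu_j|_{B^j}$ is dominated by a constant times an average of flat measures, so Theorem~\ref{thm:graph} applies to the kernel $k(x_j,x-y)$. By \eqref{eq:pde} and Schur's test, the remaining kernel contributes $O(r_j^\alpha\log(2/\delta_j))$, which is bounded if $r_j$ is small.

For (c), take $\gamma=\alpha$ and keep only one term $\tau_j$, with $\delta_j$ as small as we please. Then $A$ is smooth. After a large dilation its H\"older constant is at most $1$. The hypotheses (1)--(3) are invariant under this dilation if $\mu$ is rescaled accordingly.

\medskip\noindent{\bf Part (d).}
Take $A=Id$ and $B=B_1$, and let $\delta>0$ be small. Choose distinct points $b_1,\dots,b_I$, equidistributed in $[-1,1]^{n-1}\times[-\delta,\delta]$ as $I\to\infty$. Give each segment $\{(s,b_i):|s|\leq2\}$ the measure $ds/I$. Let $E_i(s)$, $|s|\leq5/4$, be the Riesz transform at $(s,b_i)$ of the sum of these measures, with the part of the $i$-th segment within distance $1/2$ of $(s,b_i)$ removed. This is a smooth function of $s$.

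The matrix $DR(e_1)=Id-(n+1)e_1\otimes e_1$ is invertible. So there are smooth maps $w_i\colon\R\to\R^{n+1}$ with $DR(e_1)\,\ddot w_i=I\,E_i$ on $[-5/4,5/4]$. For small $h>0$, define $\tau$ and the curves $\gamma_i$ by
\[
\frac1\tau=h\sum_{0<jh\leq1/2}(jh)^{1-n},\qquad\gamma_i(s)=(s,b_i)+\tau w_i(s).
\]
Since $n\geq2$, $\tau\to0$ as $h\to0$. Let $\mu$ consist of atoms of mass $h/I$ at the points $\gamma_i(jh)$, $j\in\mathbb Z$, $|jh|\leq2$. For $0<v\leq1/2$, Taylor's formula gives
\[
R\big(\gamma_i(s)-\gamma_i(s+v)\big)+R\big(\gamma_i(s)-\gamma_i(s-v)\big)=-\tau v^{1-n}\big(DR(e_1)\ddot w_i(s)+O(v+\tau)\big).
\]
Sum over $v=jh$ with weights $h/I$. The weights $\tau h(jh)^{1-n}$ add up to $1$ and concentrate at $v=0$ as $h\to0$. So the nearby atoms of the same curve produce the field $-E_i(s)+o(1)$ at $\gamma_i(s)$. All the other atoms produce $E_i(s)+o(1)$. Hence $\osc_B(T\mu)\to0$ as $h\to0$.

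If we let $h\to0$ and then $I\to\infty$, the measure $\mu$ converges weakly to a multiple of Lebesgue measure on a slab of thickness $2\delta$, with total mass $4$. So, for $I$ large and $h$ small, $\mu(B)\approx1$, $P_{\mu,\alpha}(B)\lesssim1$ and $\beta_{\mu,1}(B)\lesssim\delta$. The $1$-Lipschitz graphs meeting $\overline B$ form a compact family under local Hausdorff convergence, and each of them is Lebesgue null. Therefore the supremum of $\mu(B\cap\Gamma)$ over these graphs can be made as small as we wish.\qed

\end{document}
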